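\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A measurable local Vizing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03E15; 05C15, 37A20}
\keywords{Edge coloring; Vizing's theorem; graphing; measurable
coloring; descriptive graph combinatorics}

\begin{document}

\begin{abstract}
Let $G$ be a Borel graph of bounded degree that preserves a
probability measure. We prove that $G$ has a measurable proper edge
coloring in which every edge $uv$ receives one of the first
$\max\{\deg u,\deg v\}+1$ colors. This is a common strengthening of
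the measurable Vizing theorem of Greb\'ik and Pikhurko and the local
Vizing theorem of Christiansen. For graphs of subexponential growth
the coloring can be taken Borel, with no exceptional set. In both
results the additional color can be withheld from any Borel set of
vertices at mutual distance at least $4$. Measures that are not
invariant and graphs of unbounded degree are not treated.
\end{abstract}

\maketitle

\section{Statement and context}

Throughout, $G=(V,E)$ is a simple Borel graph on a standard Borel
space, all degrees are at most $\Delta$, where $2\le\Delta<\infty$,
and colors are positive integers. A Borel probability measure $\mu$
on $V$ is \emph{invariant} if
$\int\sum_vf(u,v)\,d\mu(u)=\int\sum_vf(v,u)\,d\mu(u)$ for every Borel
$f\ge0$ supported on pairs in the same component. The graph has
\emph{subexponential growth} if its balls satisfy
$\sup_v|B(v,r)|=e^{o(r)}$. A proper edge coloring $c$ is \emph{local}
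if
\[
   c(uv)\le\max\{\deg u,\deg v\}+1\qquad\text{for every }uv\in E .
\]

Vizing's theorem \cite{Vi}, that $\Delta+1$ colors suffice, has been
strengthened in two directions. In the finite setting, Bonamy,
Delcourt, Lang, and Postle conjectured that every graph has a local
edge coloring \cite{BDLP}. Christiansen proved this \cite{Ch}, and
Conley, Greb\'ik, and Pikhurko extended it to multigraphs \cite{CGP}.
In the definable setting, Marks showed that a Borel edge coloring may
need $2\Delta-1$ colors \cite{Ma}. For an invariant measure, Cs\'oka,
Lippner, and Pikhurko obtained measurable colorings with
$\Delta+O(\sqrt\Delta)$ colors \cite{CLP}, and Greb\'ik and Pikhurko
reached $\Delta+1$ \cite{GP}; Greb\'ik then removed the invariance
assumption \cite{Gr}. Bernshteyn and Dhawan obtained Borel
$(\Delta+1)$-edge colorings under subexponential growth \cite{BD1}.
This leaves the question whether the two directions can be combined.
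We know of no earlier measurable or Borel form of the local bound for
general graphs. The closest result is a recent distributed algorithm
of Bourreau, Brandt, and Narayanan for local edge colorings of
bipartite graphs \cite[Theorem~1.3]{BBN}.

We answer the question positively for invariant measures and for
subexponential growth.

\begin{theorem}\label{thm:main}
Let $G$ be a simple Borel graph of bounded degree.
\begin{enumerate}
\item If $\mu$ is an invariant Borel probability measure, then $G$
has a local edge coloring that is Borel on a $\mu$-conull Borel union
of components.
\item If $G$ has subexponential growth, then $G$ has a Borel local
edge coloring.
\end{enumerate}
More generally, let $T\subseteq V$ be a Borel set whose vertices are
at mutual distance at least $4$, and put $k(v)=\deg v$ for $v\in T$
and $k(v)=\deg v+1$ for $v\notin T$. Then in both parts the coloring
can be chosen so that
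\begin{equation}\label{eq:legal}
   c(uv)\le\max\{k(u),k(v)\}\qquad\text{for every }uv\in E .
\end{equation}
\end{theorem}

\begin{remark}[sharpness]
A complete graph of odd order needs the additional color. The
examples of Marks \cite{Ma} show that the null set in (1) and the
growth assumption in (2) cannot simply be omitted.
\end{remark}

\begin{remark}[$\Delta$ colors]
Fournier proved that a finite graph whose vertices of degree $\Delta$
are pairwise nonadjacent is $\Delta$-edge-colorable \cite{Fo}.
Bernshteyn, Bowen, and Weilacher conjectured a measurable version and
proved it for forests \cite[Conjecture~7.6]{BBW}. Taking for $T$ the
set of vertices of degree $\Delta$ confirms the conjecture when these
vertices are at mutual distance at least $4$ and the measure is
invariant. We do not prove the full conjecture.
\end{remark}

\begin{remark}[the method and its sources]
We move an uncolored edge along a sequence of Vizing fans and
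truncated alternating paths. Such multi-step chains, and the choice
of colors that keeps consecutive paths from interfering, come from
\cite{GP,Be}; counting chains by retracing them is used in
\cite{Ch,BD2}. The local bound forces some paths to be cut short.
Christiansen's observation \cite{Ch} is that each forced cut lowers a
potential. This gives termination in a finite graph, but it does not
make the changes summable in a measured one. Moreover, after a forced
cut we cannot keep the chain away from its own earlier parts. The new
ingredient is Lemma~\ref{lem:spread}, which shows that the chains
spread out exponentially despite such returns, at a price that is
constant for each forced cut. The passage to the limit follows the
pattern of \cite{EL,CT}.
\end{remark}

\section{The proof}

Fix $T$ and $k$ as in the theorem, and a Borel linear order on $V$,
which is used to make all finite choices. Write $N[v]=B(v,1)$. Put
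$K=15$ and $D=2(\Delta+2)\ell$, where the integer $\ell$ is
sufficiently large in terms of $\Delta$. Implied constants depend
only on $\Delta$ unless we say otherwise.

A \emph{coloring} is a proper partial edge coloring that satisfies
\eqref{eq:legal} where it is defined. Its uncolored edges are
\emph{holes}. The colors $1,\dots,k(v)$ are \emph{native} to $v$ and
the others are \emph{foreign} to $v$. Let $\hol_c(v)$ be the number
of holes at $v$, and let the \emph{excess} $\ex_c(v)$ be the number
of edges at $v$ whose color is foreign to $v$. Then
\begin{equation}\label{eq:missing}
\text{$v$ misses at least $\hol_c(v)$ native colors, and at least
$\hol_c(v)+1$ if $v\notin T$.}
\end{equation}
If $\pi$ is a pair of colors and $v$ misses at least one of them, the
\emph{$\pi$-path from $v$} is the component of $v$ in the graph of
edges with colors in $\pi$. It is a finite or one-way infinite path.
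When it is finite, we say that it \emph{ends at} its other end.

There are two elementary moves. Let $uv$ be a hole, and let $\kappa$
be a color that is native to $u$ and missing at $u$. If $\kappa$ is
also missing at $v$, a \emph{fill} gives $uv$ the color $\kappa$;
this raises the total excess by at most $1$. Otherwise some edge $vw$
has color $\kappa$, and a \emph{pivot at $v$} gives $uv$ the color
$\kappa$ and makes $vw$ a hole. If $\kappa$ is native to $w$, no
excess changes. If it is foreign to $w$, the total excess drops by
$1$, and we call the pivot a \emph{gain}. Both moves produce
colorings.

A \emph{state} is a tuple $\sigma=(c,x,y,\pi)$, where $xy$ is a hole
of the coloring $c$; the vertex $x$ is its \emph{center}. There are
two kinds. For a hole $e$, the state $\sigma(c,e)$ has $xy=e$ and
$\pi=\varnothing$, and its center is the end of $e$ in $T$ if there
is one, and the smaller end otherwise. In a state of the second kind,
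$\pi$ is a pair of colors and
\begin{enumerate}
\item[(S1)] $N[x]\cap T=\varnothing$;
\item[(S2)] each of $x,y$ misses exactly one color of $\pi$, and that
color is native to it;
\item[(S3)] neither of the $\pi$-paths from $x$ and from $y$ ends at
a neighbor of $x$.
\end{enumerate}

We attach a sequence of moves to each state. For $v=x$ or $v\notin T$,
let $\gamma(v)$ be the least native color missing at $v$ that is not
in $\pi$, or the least native color missing at $v$ if there is no
such color. By \eqref{eq:missing}, (S1), and (S2), we have
$\gamma(x),\gamma(y)\notin\pi$. Put $v_0=y$. Given $v_i$, stop at the
first of the following conditions that holds, where
$\gamma_i=\gamma(v_i)$:
\begin{center}
(a) $v_i\in T$;\qquad
(b) $\gamma_i$ is missing at $x$;\qquad
(c) $\gamma_i\in\pi$;\qquad
(d) $\gamma_i=\gamma_s$ for some $s<i$.
\end{center}
If none holds, let $v_{i+1}$ be the neighbor of $x$ with
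$c(xv_{i+1})=\gamma_i$. The $v_i$ are distinct, so the construction
stops. To \emph{turn the fan to $v_h$} is to pivot at $x$ with the
colors $\gamma_0,\dots,\gamma_{h-1}$ in this order, which moves the
hole to $xv_h$.

In case (a) we turn the fan to $v_i$. In case (b) we turn it to $v_i$
and fill with $\gamma_i$. In cases (c) and (d), put $\beta=\gamma_i$
and define $\alpha$ and $h$ as follows. In case (c), $\alpha$ is the
other color of $\pi$ and $h=i$. In case (d), $\alpha=\gamma(x)$, and
$h=s$ unless $x$ lies on the $\{\alpha,\beta\}$-path from $v_s$, in
which case $h=i$. Let $Q=(p_0,p_1,\dots)$ be the
$\{\alpha,\beta\}$-path from $p_0=v_h$ in $c$. We turn the fan to
$v_h$ and then make $D$ \emph{path moves}, with the colors
$\alpha,\beta,\alpha,\dots$. The $j$-th is the pivot at $p_{j-1}$
that moves the hole to $p_{j-1}p_j$, or a fill if $p_j$ does not
exist. In every case the sequence is interrupted immediately after
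the first fill or gain.

\begin{lemma}[one step]\label{lem:step}
The moves just described are legitimate. If $D$ path moves are made
without a fill or gain, then for at least $\ell$ values of
$j\in\{1,\dots,D-1\}$ the tuple $(c',p_j,p_{j-1},\{\alpha,\beta\})$
is a state, where $c'$ is the coloring after $j$ path moves.
\end{lemma}

\begin{proof}
The pivots of the fan are legitimate by the choice of the $\gamma_i$.
We claim that in cases (c) and (d) the path $Q$ avoids $x$, and that
it is still the $\{\alpha,\beta\}$-path from $v_h$ after the fan is
turned. In case (c), $x$ misses $\alpha$ by (S2), so $x\notin Q$ by
(S3); the fan uses no color of $\pi$. In case (d) with $h=s$, we have
$x\notin Q$ by definition, and the fan uses neither $\alpha$ nor
$\beta$. In case (d) with $h=i$, the path from $v_s$ ends at $x$ and
passes through $v_{s+1}$. Since $v_i$ misses $\beta$, it is not on
that path, so $Q$ is disjoint from it. Turning the fan changes the
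edges of color $\alpha$ or $\beta$ only at $x$, $v_s$, and $v_{s+1}$.
This proves the claim.

After the fan is turned, $x$ misses its native color $\alpha$ and
$p_0$ misses its native color $\beta$. So the first two path moves
are legitimate. For $j\ge3$, the color of the $j$-th path move is the
one that $p_{j-2}$ lost in the $(j-2)$-th, and it is native to
$p_{j-2}$ because that move was not a gain.

Now suppose that $D$ path moves are made without a fill or gain. The
preceding paragraph gives (S2) for every $j<D$. The sets $N[t]$,
$t\in T$, are disjoint, no edge joins two of them, and each has at
most $\Delta+1$ vertices. Hence one of any $\Delta+2$ consecutive
vertices of $Q$ lies in none of them, and (S1) holds for at least
$2\ell-1$ values of $j$. In $c'$, the $\{\alpha,\beta\}$-path from
$p_j$ is the remainder of $Q$, and the one from $p_{j-1}$ runs back
through $p_0$ to $x$ and continues along the path from $x$. The at
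most two vertices at which they end do not depend on $j$. So (S3)
fails for at most $2\Delta$ values of $j$.
\end{proof}

A state is \emph{terminal} if its sequence of moves ends with a fill.
If the sequence ends with a gain, or case (a) occurs, the state has
one successor $\sigma(c',e')$, where $c'$ is the resulting coloring
and $e'$ is the new hole; passing to it is a \emph{short step}. In
the remaining case its successors are the first $\ell$ states given
by Lemma~\ref{lem:step}, and passing to one of them is a \emph{long
step}, with \emph{pair} $\{\alpha,\beta\}$ and \emph{ray}
$(p_0,\dots,p_j)$. A long step is determined by its initial state and
its new center $p_j$.

The \emph{footprint} of a step consists of $N[x]$ and the vertices of
$Q$ reached by the hole. It contains both ends of every changed edge
and lies in $B(x,D+1)$. A step changes at most $2D$ edges, and so
does the sequence of moves of a terminal state.

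A \emph{chain} of length $n$ is a sequence of states
$\sigma_0,\dots,\sigma_n$, each a successor of the one before. We
write $c_t$ and $x_t$ for the coloring and center of $\sigma_t$, and
$X_t$ for the footprint of step $t$, which leads from $\sigma_{t-1}$
to $\sigma_t$. If that step is long, $\pi_t$ and $R_t$ denote its
pair and ray. Note that $x_{t-1},x_t\in X_t$. A vertex $p$ of $R_t$
is \emph{touched} by step $s<t$ if, for some $\kappa\in\pi_t$, the
set of edges of color $\kappa$ at $p$ is different in $c_{s-1}$ and
$c_s$. In that case $p\in X_s$. A chain is \emph{admissible} if no
vertex of $R_t$ is touched by step $s$ whenever $0<t-s\le K$ and the
steps $s,\dots,t$ are all long. Consecutive steps of an admissible
chain form an admissible chain.

We shall repeatedly \emph{retrace} a ray. The ray $R_t$ is an initial
segment of a $\pi_t$-path of $c_{t-1}$ from a neighbor of $x_{t-1}$.
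Let $m<t$, and read $R_t$ backward from one of its vertices $q$. Up
to and including the first vertex touched by one of the steps
$m+1,\dots,t-1$, it follows an alternating path of $c_m$. This path
is determined by $c_m$, $q$, and an ordered pair of colors. If there
is no touched vertex, the alternating path stops exactly at $p_0$,
which is adjacent to $x_{t-1}$. Thus $c_m$ and $q$ leave at most
$(\Delta+1)^2\Delta$ possibilities for $x_{t-1}$. We put
$C=(\Delta+2)^4$, which allows for one further choice of a neighbor.

\begin{lemma}[many admissible chains]\label{lem:many}
There is $A=A(\Delta)$ with the following property. Let $\sigma$ be a
state from which no chain of length less than $n$ reaches a terminal
state. For $t\le n$ put
\[
   W_t=\sum_\omega\ell^{-(\text{number of long steps of }\omega)},
\]
where $\omega$ ranges over the admissible chains of length $t$ from
$\sigma$. Then $W_n\ge(1-A/\ell)^n$.
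\end{lemma}

\begin{proof}
We first show that if steps $t-1$ and $t$ are long, then every vertex
of $R_t$ touched by step $t-1$ lies in $N[x_{t-2}]$. It suffices to
check that the path moves of step $t-1$ do not change the edges with
colors in $\pi_t$ at any vertex of $R_t$. If step $t$ arises from
case (d), then $\pi_t\cap\pi_{t-1}=\varnothing$ and this is clear. If
it arises from case (c), then $\pi_t=\pi_{t-1}$, and $R_t$ starts at
a neighbor of $x_{t-1}$ that misses a color of $\pi_t$ and is not an
end of the hole. By (S3), $R_t$ is disjoint from the two
$\pi_t$-paths from the ends of the hole. These paths contain both
ends of every edge changed by the path moves.

We now prove $W_t\ge(1-A/\ell)W_{t-1}$ by induction, using the
counting method of Rosenfeld \cite{Ro}. The one-step extensions of
the admissible chains of length $t-1$ have total weight $W_{t-1}$.
Consider one that is not admissible. Let $I$ be the set of $s$ with
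$0<t-s\le K$ such that steps $s,\dots,t$ are long. Let $p$ be the
first vertex of $R_t$ touched by a step in $I$, and let $s\in I$ be a
step that touches it.

Fix $s$ and the first $s-1$ steps. There are at most $2D$
possibilities for $p$, since $p\in X_s$, and at most $\Delta+1$ if
$s=t-1$. The vertices of $R_t$ before $p$ are not touched by steps
$s,\dots,t-1$. By admissibility, no ray $R_{t'}$ with $s<t'<t$ is
touched by steps $s,\dots,t'-1$. Retracing in $c_{s-1}$ therefore
leaves at most $C^{t-s}$ possibilities for $x_{t-1},\dots,x_s$, and
these centers determine steps $s,\dots,t-1$. The choices for step $t$
have total weight $1$. Hence the inadmissible extensions belonging to
$s$ have weight at most
\[
   W_{s-1}\,\frac{(\Delta+1)C}{\ell}\quad\text{if }s=t-1,
   \qquad\qquad
   W_{s-1}\cdot2D\Bigl(\frac C\ell\Bigr)^{t-s}\quad\text{otherwise}.
\]
Both bounds are $O(W_{s-1}/\ell)$. As $\ell$ is large, the induction
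hypothesis gives $W_{s-1}\le2^KW_{t-1}$, and there are at most $K$
values of $s$.
\end{proof}

For the upper bound we use different weights. Put
\[
   z=\ell^{1/(10KD)},\qquad b=\Delta^{D+2},\qquad \xi=\ell^{-20}/b,
\]
so that every ball of radius $D+1$ has at most $b$ vertices. Give
each long step the \emph{weight} $z/\ell$, each short step the weight
$\xi$, and each chain the product of the weights of its steps. The
chains of length $m$ from a given state have total weight at most
$z^m$. Let $\A(\sigma,u)$ be the set of admissible chains of positive
length from $\sigma$ whose last footprint contains the vertex $u$.

\begin{lemma}[spreading]\label{lem:spread}
For every coloring $c$ and every vertex $u$, the chains in
$\bigcup_e\A(\sigma(c,e),u)$, where $e$ ranges over all holes of $c$,
have total weight at most $\ell^5$.
\end{lemma}

\begin{proof}
\emph{The backward scan.}
Let $\omega$ be an admissible chain of length $n$ whose last step is
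long, let $u\in X_n$, and let $g\in\{1,K\}$. We read the rays
$R_n,R_{n-1},\dots$ backward. The ray $R_n$ is read from $u$ if
$u\in R_n$. Otherwise $u\in N[x_{n-1}]$ and $R_n$ is regarded as
already finished. Each earlier ray $R_t$ is read from its last vertex
$x_t$.

We keep a counter $m$, initially $0$. At a vertex $p$ of $R_t$, let
$s$ be the last step before $t$ that touches $p$, with $s=0$ if there
is none. If $s\le m$ we continue, and if $m<s<m+g$ we set $m=s$ and
continue. The scan stops in one of three ways:
\begin{enumerate}
\item[(I)] $R_t$ is finished and $t=m+1$;
\item[(II)] $R_t$ is finished, $t>m+1$, and step $t-1$ is short;
\item[(III)] a vertex $p$ of $R_t$ has $s\ge m+g$.
\end{enumerate}
If $R_t$ is finished and neither (I) nor (II) holds, we go on to
$R_{t-1}$. The inequality $m<t$ holds throughout.

From now on $m$, $t$, $p$, and $s$ denote the final values, and
$r=n-t+1$. Split $\omega$ into three parts. The \emph{head} consists
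of the first $m$ steps. The \emph{middle} is empty in case (I),
consists of steps $m+1,\dots,t-1$ in case (II), and consists of steps
$m+1,\dots,t$ in case (III). The \emph{tail} consists of the
remaining steps, which are all long.

Fix $u$, $r$, and the case. A ray has at most $D$ vertices, so
$m\le(K-1)rD$. Hence the possible heads from a given state have total
weight at most $KrD\,z^{KrD}=KrD\,\ell^{r/10}$. Call the \emph{record}
of $\omega$ the list $x_t,\dots,x_{n-1}$, together with $x_{t-1}$ in
cases (I) and (II), and with $p$ in case (III). No vertex that was
read, other than $p$ in case (III), is touched by a step after step
$m$. So the scan retraces rays in $c_m$, and for a given head there
are at most $C^rD$ records. Finally, each step of the tail except the
last is determined by the preceding state and the record. Given the
head, the record, and the middle, the possible tails therefore have
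total weight at most $z^r\ell^{2-r}$. The product of these three
bounds is
\[
   a_r=KrD^2\,\ell^{r/10}(Cz)^r\ell^{2-r}
   \le KrD^2\,2^{-r}\ell^{2-4r/5},
\]
because $Cz\le\ell^{1/10}/2$ for large $\ell$. As $D=O(\ell)$ and
$K=15$, we have for large $\ell$
\begin{equation}\label{eq:ar}
   \sum_{r\ge1}a_r\le\ell^4/\Delta,
   \qquad
   \sum_{r\ge K}a_r\le\ell^{-7}.
\end{equation}
It remains to bound the weight of the middle for a given head and
record.

Call a chain \emph{small} if it has fewer than $K$ steps and all of
them are long. The small chains of positive length from a given state
have total weight at most $Kz^K\le30$. In case (III) we cut the
middle into a \emph{first piece}, steps $m+1,\dots,s$, and a
\emph{second piece}, steps $s+1,\dots,t$. They belong to
$\A(\sigma_m,p)$ and $\A(\sigma_s,p)$ respectively, and both are
shorter than $\omega$. Since step $s$ touches $R_t$, admissibility
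gives:
\begin{equation}\label{eq:dichotomy}
\text{step $s$ is short, or the second piece is not small.}
\end{equation}

\emph{Chains from one state.}
We claim that for all $\sigma$ and $u$,
\begin{equation}\label{eq:one-state}
\text{the chains in $\A(\sigma,u)$ that are not small have total
weight at most $\ell^{-5}$.}
\end{equation}
We prove this for chains of length at most $N$, by induction on $N$.
By the induction hypothesis, the chains of length less than $N$ in
any $\A(\sigma',u')$ have total weight at most $31$.

If the last step of a chain in $\A(\sigma,u)$ is short, there are at
most $b$ possibilities for $x_{n-1}$. Deleting that step leaves a
chain of length $0$ or a member of $\A(\sigma,x_{n-1})$. So the
chains of length at most $N$ whose last step is short have total
weight at most $32\,\xi b\le\ell^{-19}$, for every $\sigma$ and $u$.

If the last step is long, run the scan with $g=K$. In case (I), if
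$m=0$ then $r=n\ge K$, because the chain is not small. If $m>0$, then
step $m$ touches one of the rays $R_{m+1},\dots,R_{m+r}$, so by
admissibility either $r>K$ or step $m$ is short. The latter gives the
head an additional factor $\xi$. By \eqref{eq:ar}, case (I)
contributes at most $\ell^{-7}+\xi\ell^4$.

In case (II), the middle lies in $\A(\sigma_m,x_{t-1})$ and ends with
a short step, so this case contributes at most $\ell^4\cdot\ell^{-19}$.

In case (III), the first piece has at least $K$ steps and hence is
not small. By \eqref{eq:dichotomy}, either it ends with a short step
or neither piece is small. This case contributes at most
$\ell^4(31\ell^{-19}+\ell^{-5}\cdot\ell^{-5})$. The sum of all four
contributions is $O(\ell^{-6})$, which proves \eqref{eq:one-state}.

\emph{Chains from all holes.}
We prove the lemma for chains of length at most $N$, again by
induction on $N$ and for all $u$ at once. A vertex is the center of
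at most $\Delta$ of the states $\sigma(c,e)$. As above, the chains
whose last step is short have total weight at most
$\xi b(\Delta+\ell^5)\le2\ell^{-15}$.

For the other chains run the scan with $g=1$. Then $m=0$ throughout,
the head is empty, and the records are counted in the fixed coloring
$c$, without knowing the initial state. In case (I) the record
contains $x_0$, so this case contributes at most
$\Delta\sum_ra_r\le\ell^4$. Case (II) contributes at most
$\ell^4\cdot2\ell^{-15}$. In case (III) we apply the induction
hypothesis to the first piece and \eqref{eq:one-state} to the second.
By \eqref{eq:dichotomy}, the contribution is at most
$\ell^4(31\cdot2\ell^{-15}+\ell^5\cdot\ell^{-5})$. The total is
$O(\ell^4)$, and so at most $\ell^5$.
\end{proof}

We can now fix the remaining constants. Since
$z\ge1+(\log\ell)/(10KD)$ and $D=O(\ell)$, we may fix $\ell$ so large
that also $z(1-A/\ell)>1$. Choose $\theta>0$ so small that
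\[
   \lambda=z(1-A/\ell)(\xi/z)^{\theta}>1,
\]
and an integer $M\ge4D/\theta$. For $n\ge1$ put $L_n=2Dn+M+1$ and
\[
   h^n_c(v)=\tfrac12L_n\hol_c(v)+M\ex_c(v).
\]
An \emph{$n$-improvement} of $c$ at a vertex $a$ is a coloring $c'$
that differs from $c$ only on edges inside $B(a,2Dn)$ and satisfies
\[
   \sum_v\bigl(h^n_c(v)-h^n_{c'}(v)\bigr)>|\{e:c(e)\ne c'(e)\}| .
\]
Call $c$ \emph{$n$-stable} if it has no $n$-improvement at any
vertex. It is essential below that $M$ does not depend on $n$.

\begin{lemma}[stable colorings]\label{lem:stable}
If $c$ is $n$-stable and $e$ is a hole of $c$, then the admissible
chains of length $n$ from $\sigma(c,e)$ have total weight at least
$(\xi/z)\lambda^n$.
\end{lemma}

\begin{proof}
The moves of $n$ consecutive states, beginning with $\sigma(c,e)$,
change at most $2Dn$ edges, all inside $B(x_0,2Dn)$. Suppose that a
chain of length less than $n$ reaches a terminal state. Performing
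also the moves of that state removes one hole and raises the total
excess by at most $1$. As $L_n-M>2Dn$, this is an $n$-improvement.
So there is no such chain, and Lemma~\ref{lem:many} applies.

A chain of length $n$ preserves the number of holes, and each of its
gains lowers the total excess by $1$. By stability, it has at most
$2Dn/M\le\theta n/2$ gains. A short step without a gain arises from
case (a). Case (a) cannot occur after a long step, by (S1). Nor can
it occur when the center is in $T$, as happens after a short step
without a gain. So every short step without a gain is the first step
or immediately follows a gain, and there are at most $\theta n+1$
short steps in all. The total weight is therefore at least
$W_nz^n(\xi/z)^{\theta n+1}\ge(\xi/z)\lambda^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the improvement process.}
Fix $n$ and a Borel coloring $c$. By \cite[Proposition~4.6]{KST}, $V$
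has a partition into finitely many Borel sets, each consisting of
vertices at mutual distance greater than $4Dn+2$. Run through these
sets cyclically forever. In each round, at every vertex of the
current set at which the current coloring has an $n$-improvement,
perform the least one. The balls involved are disjoint and no edge
joins two of them, so each round produces a Borel coloring. On a
component in which every edge changes only finitely often, the
process has a limit. This limit is $n$-stable, since an
$n$-improvement of it at $a$ would cause changes near $a$ in
arbitrarily late rounds.

\emph{Step 2: subexponential growth.}
Suppose that $G$ has subexponential growth, and choose $n$ with
\[
   (\xi/z)\lambda^n>\ell^5\sup_v|B(v,2Dn)| .
\]
An $n$-stable coloring then has no holes. Otherwise the chains of
Lemma~\ref{lem:stable}, which all end with their center in
$B(x_0,2Dn)$, would contradict Lemma~\ref{lem:spread}.

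Run the process from the empty coloring. To see that it converges
everywhere, we use exponentially decaying weights, as in \cite{CT}.
Fix a vertex $o$, and put $w(v)=e^{-\eta\dist(o,v)}$ on its
component. An $n$-improvement at $a$ lowers the unweighted sum of
$h^n$ by at least $1$, and it changes $h^n$ by bounded amounts on a
ball of bounded size. Hence, if $\eta>0$ is small enough in terms of
$n$ and $\Delta$, it lowers $\sum_vw(v)h^n(v)$ by at least $w(a)/2$.
This sum is nonnegative, and it is finite by subexponential growth.
So only finitely many improvements are made at each $a$. The limit is
a Borel $n$-stable coloring, which proves (2) with the bound
\eqref{eq:legal}.

\emph{Step 3: invariant measures.}
Let $\mu$ be invariant. For Borel $F\subseteq E$ put
$\nu(F)=\frac12\int\deg_F\,d\mu$. If $\nu(F)=0$, then the components
meeting $F$ form a $\mu$-null set, and we discard such sets as they
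arise. For a Borel coloring $c$ let $U(c)$ be its set of holes, and
put $\mathcal E(c)=\int\ex_c\,d\mu$, so that
\[
   \int h^n_c\,d\mu=L_n\,\nu(U(c))+M\,\mathcal E(c).
\]
By invariance, the set of edges changed in a round of the process has
$\nu$-measure at most the decrease of this integral in that round.
These measures are summable, so by Borel--Cantelli the process
converges almost everywhere. Let $c^{(0)}$ be the empty coloring, and
let $c^{(n)}$ be the $n$-stable limit of the process started at
$c^{(n-1)}$. By bounded convergence,
\begin{equation}\label{eq:distance}
   \nu\bigl(\{c^{(n)}\ne c^{(n-1)}\}\bigr)
   \le L_n\,\nu\bigl(U(c^{(n-1)})\bigr)
      +M\bigl(\mathcal E(c^{(n-1)})-\mathcal E(c^{(n)})\bigr).
\end{equation}

For each hole $e$ of $c^{(n)}$ and each admissible chain of length
$n$ from $\sigma(c^{(n)},e)$, send the weight of the chain from $x_0$
to $x_n$. By Lemma~\ref{lem:stable}, each hole sends at least
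$(\xi/z)\lambda^n$. By Lemma~\ref{lem:spread}, each vertex receives
at most $\ell^5$. Invariance gives
\[
   \nu\bigl(U(c^{(n)})\bigr)\le(z/\xi)\,\ell^5\lambda^{-n}.
\]
As $L_n$ grows linearly, the first terms on the right of
\eqref{eq:distance} are summable over $n$. The second terms
telescope, and their partial sums are at most
$M\mathcal E(c^{(0)})=0$. By Borel--Cantelli, almost every edge
changes color for only finitely many $n$ and is a hole for only
finitely many $n$. On a conull Borel union of components,
$\lim_nc^{(n)}$ is thus a Borel proper coloring of all edges that
satisfies \eqref{eq:legal}.

It remains to color the discarded components, where no definability
is required. Step 2 applies to every finite subgraph of $G$, and
passing to a subgraph does not increase $k$ or decrease distances. So
every finite subgraph has a proper edge coloring satisfying
\eqref{eq:legal}, and compactness gives one on all of the discarded
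part. This proves (1).
\end{proof}

\begin{remark}
Lemmas~\ref{lem:step}--\ref{lem:stable} are purely combinatorial and
hold for every simple graph of bounded degree. For a graph with $N$
vertices they show that an $n$-stable coloring has no holes once
$n\ge C'\log N$, where $C'$ depends only on $\Delta$. The invariance
of $\mu$ is used only in Step 3.
\end{remark}

\end{document}
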